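\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\lexp}{\underline{\exp}}
\newcommand{\uexp}{\overline{\exp}}
\newcommand{\la}{\mathtt a}
\newcommand{\lb}{\mathtt b}
\newcommand{\lc}{\mathtt c}
\newcommand{\lG}{\mathtt g}
\newcommand{\V}{\mathcal V}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{PI-exponents of algebras with a finite basis of identities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all possible lower and upper PI-exponents of finitely based varieties of
nonassociative algebras in characteristic zero. A pair $1\le\alpha\le\beta\le\infty$ occurs
if and only if $\alpha$ and $\beta$ are the lower and upper limits of a computable sequence of
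rational numbers. In particular, a single identity can define a variety of exponentially
bounded growth that has no PI-exponent. Such examples exist among commutative,
anticommutative and unital algebras. The finite PI-exponents of finitely based unital algebras
are exactly $1$ and the limit computable numbers in $[2,\infty)$.
\end{abstract}

\section{Introduction}

\subsection{}
The identities of an algebra $A$ over a field of characteristic zero are measured by its
codimensions $c_n(A)$. Two questions have guided the study of this sequence: does the
PI-exponent $\exp(A)=\lim\sqrt[n]{c_n(A)}$ exist, and which values can it take? For
associative PI-algebras the codimensions are exponentially bounded \cite{Reg}, and Giambruno
and Zaicev \cite{GZ} proved Amitsur's conjecture that the exponent exists and is an integer.
The same holds for finite-dimensional Lie algebras \cite{ZLie} and for finite-dimensional
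Jordan and alternative algebras \cite{GSZ}.

General algebras behave differently. Giambruno, Mishchenko and Zaicev \cite{GMZ} realized every
real number greater than $1$ as a PI-exponent. Zaicev and Repov\v s \cite{ZR} realized every
real number $\gamma\ge2$ by an algebra with unit. For each $\beta>1$, Zaicev \cite{Z14}
constructed an algebra for which $\sqrt[n]{c_n}$ has lower limit $1$ and upper limit $\beta$.
Repov\v s and Zaicev \cite{RZ20} then found unital algebras without a PI-exponent, and proposed
to describe the classes of algebras in which the exponent always exists.

\subsection{}
These constructions start from infinite data: an infinite binary word, or a rapidly increasing
sequence of integers. The varieties that one meets in practice are given by finitely many
identities, and by Kemer's theorem \cite{Kem} so is every variety of associative algebras. It is
therefore natural to ask both questions for finitely based varieties, that is, for finitely
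presented operads with one binary operation.

Some results in this direction are known. Khoroshkin and Piontkovski \cite{KP} showed that
exponentially bounded codimensions have a rational generating function if the operad has a
finite shuffle regular Gr\"obner basis. Piontkovski \cite{Pi}, building on work of Anick
\cite{An}, proved that for finitely based varieties with several operations and with $c_n$ of
order $n!\,c^n$, one cannot decide whether $c$ equals a given rational number. His argument
passes through graded associative algebras, whose growth rate always exists. For nonexistence
he refers to the infinitely presented example of \cite{Z14}. To our knowledge, no finitely
based variety without a PI-exponent has been constructed, and the set of exponents of finitely
based varieties has not been described.

\subsection{}
We answer both questions. The codimensions of a finitely based variety form a computable
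sequence, and we show that this is the only restriction on its exponents. Let
$1\le\alpha\le\beta\le\infty$. There is a finitely based variety with
$$
\liminf_{n\to\infty}\sqrt[n]{c_n}=\alpha,\qquad \limsup_{n\to\infty}\sqrt[n]{c_n}=\beta
$$
if and only if $\alpha$ and $\beta$ are the lower and upper limits of a computable sequence of
rational numbers (Theorem~\ref{t1}). For $\alpha>1$ the variety can be chosen commutative,
anticommutative, or, as in \cite{GMZ,ZR}, with the identity $x(yz)\equiv0$. Thus even the
existence part of Amitsur's conjecture fails for varieties defined by one identity. When the
exponent exists, it may be transcendental or noncomputable (Corollary~\ref{c1}), and its
existence is undecidable (Corollary~\ref{c2}). For $\alpha>2$ the same description holds for
algebras with unit (Theorem~\ref{t2}), and we find all PI-exponents of finitely based unital
algebras (Corollary~\ref{c3}). We do not treat pairs with $\alpha=1<\beta$ in the three special
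classes, or pairs with $\alpha\le2$ and $\alpha<\beta$ in the unital case.

The form of the answer recalls the theorem of Hochman and Meyerovitch \cite{HM} on entropies of
multidimensional shifts of finite type. As in \cite{Z14}, the growth comes from rare variables
that may be permuted freely: $t$ such variables in a monomial of degree $n$ contribute about
$n^t$ to $c_n$. Finitely many identities must then control $t$ to within $o(n/\log n)$ in all
degrees. We simulate machines by relations, a method that goes back to Post \cite{Po}; see
\cite{KS} for its use in varieties. The difficulty is that codimensions count every monomial,
including those that contain no machine or a machine in a meaningless state.
Section~\ref{s3} deals with this for semigroups. Section~\ref{s4} transfers the result to
identities in one binary operation, and Section~\ref{s5} adjoins a unit. For background on
codimensions see \cite{GZbook}.

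\section{Basic notions and constructions}\label{s2}

\subsection{}
Throughout, $F$ is a field of characteristic zero, algebras are not assumed associative, and
$\log$ is the natural logarithm. Let $X=\{x_1,x_2,\ldots\}$, and let $P_n$ be the space of
multilinear polynomials in $x_1,\ldots,x_n$ in the free nonassociative algebra $F\{X\}$. For a
variety $\V$ with ideal of identities $Id(\V)$ put
$$
c_n(\V)=\dim\frac{P_n}{P_n\cap Id(\V)},\qquad
\lexp(\V)=\liminf_{n\to\infty}\sqrt[n]{c_n(\V)},\qquad
\uexp(\V)=\limsup_{n\to\infty}\sqrt[n]{c_n(\V)} .
$$
The value $\infty$ is allowed. If the two limits agree, their common value is $\exp(\V)$. The
same notation is used for an algebra that generates $\V$. A variety or an algebra is
\emph{finitely based} if its identities follow from finitely many of them. These may be taken
multilinear. Writing them in disjoint sets of variables and adding, we can replace them by a
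single identity.

Call a pair $(\alpha,\beta)$ \emph{effective} if $\alpha=\liminf r_j$ and $\beta=\limsup r_j$
for some computable sequence of rational numbers $r_j$. A real number $\alpha$ is \emph{limit
computable} if $(\alpha,\alpha)$ is effective. Algebraic numbers, $e$ and $\pi$ are limit
computable. So is the noncomputable number $\sum_{j\in H}2^{-j}$, where $H$ is the halting set.
Any two limit computable numbers $\alpha\le\beta$ form an effective pair, as one sees by
interleaving two sequences.

\begin{lemma}\label{nec}
If $\V$ is finitely based, then the pair $(\lexp(\V),\uexp(\V))$ is effective. If $\V$ is not
nilpotent, then $\lexp(\V)\ge1$.
\end{lemma}

\begin{proof}
The coefficients of a finite multilinear basis lie in a finite extension of a field
$\mathbb Q(t_1,\ldots,t_r)$. In such a field the arithmetic operations and the equality test
are computable. The space $P_n\cap Id(\V)$ is spanned by an explicit finite list of
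consequences of the basis, so $c_n(\V)$ is computable by linear algebra. Now approximate
$\sqrt[n]{c_n(\V)}$ to within $1/n$ by a rational number. Finally, $c_n(\V)=0$ means that all
products of $n$ elements vanish.
\end{proof}

\subsection{}
Our varieties will be described by relations among multiplication operators. Fix
$\nu\in\{1,2\}$ and let $V$ be the span of $X$. Let $\mathcal T$ be the free associative
algebra with unit on the symbols $T_i(x)$, $1\le i\le\nu$, $x\in X$, with $T_i$ extended
linearly to $V$. Let $S$ be a finite set of multilinear elements of $\mathcal T$ of positive
degree. Let $\mathcal I$ be the ideal generated by all results of substituting elements of $V$
for the variables in elements of $S$. Put $E=\mathcal T/\mathcal I$, and let $d_n$ be the
dimension of the component of $E$ that is multilinear in $x_1,\ldots,x_n$. The corresponding
component of $\mathcal I$ is spanned by the products $f_1ff_2$, where $f_1,f_2$ are monomials
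and $f$ is an element of $S$ with its variables renamed. Splitting off the last factor of a
monomial gives
\begin{equation}\label{step}
d_{n+1}\le\nu(n+1)d_n .
\end{equation}

The next lemma is of a familiar kind; compare \cite[Section~3]{Pi} and \cite{MV}.

\begin{lemma}\label{var}
In each of the following cases there is a finitely based variety $\V$ that satisfies
$(x_1x_2)(x_3x_4)\equiv0$ and has the stated properties for all $n\ge0$:
\begin{itemize}
\item[(a)] $\nu=2$ and $c_{n+2}(\V)=(n+2)(n+1)d_n$;
\item[(b)] $\nu=1$, $\V$ satisfies $x(yz)\equiv0$, and $c_{n+2}(\V)=(n+2)(n+1)d_n$;
\item[(c)] $\nu=1$, $\V$ is commutative, and $c_{n+2}(\V)=\binom{n+2}2d_n$;
\item[(d)] $\nu=1$, $\V$ is anticommutative, and $c_{n+2}(\V)=\binom{n+2}2d_n$.
\end{itemize}
\end{lemma}

\begin{proof}
Read $T_1(x)$ as right and $T_2(x)$ as left multiplication by $x$, both written on the right of
their argument. Define $\V$ by $(x_1x_2)(x_3x_4)\equiv0$, by $(y_1y_2)f\equiv0$ for $f\in S$,
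and in cases (b)--(d) by the identity named there. Let $U=V\otimes V$ in (a) and (b), $U=S^2V$
in (c), and $U=\Lambda^2V$ in (d). Modulo $Id(\V)$, a multilinear monomial of degree $n+2$ is
zero or has the form $\pm(x_ix_j)f$ with $f$ a monomial of $\mathcal T$. Moreover
$(x_ix_j)\mathcal I\equiv0$. So $P_{n+2}/(P_{n+2}\cap Id(\V))$ is a quotient of the multilinear
component of $U\otimes E$, which has the stated dimension.

Conversely, make $A=V\oplus(U\otimes E)$ an algebra as follows. The product of $x,y\in V$ is
$u\otimes1$, where $u$ is the image of $x\otimes y$ in $U$. Put $(U\otimes E)^2=0$ and
$$
(u\otimes e)x=u\otimes eT_1(x),\qquad x(u\otimes e)=u\otimes eT_2(x),
$$
where $T_2$ stands for $0$, $T_1$, $-T_1$ in cases (b), (c), (d) respectively. All products lie
in $U\otimes E$, and an element of $A$ acts on $U\otimes E$ through its component in $V$. Hence
$A\in\V$. Evaluation at $x_1,\ldots,x_{n+2}\in A$ shows that the quotient above is the whole
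multilinear component.
\end{proof}

\section{Sparse words and finitely presented semigroups}\label{s3}

In this section $h$ is an integer-valued function with $0\le h(k)\le k$ for $k\ge2$, computable
in space $O(\log k)$. Put
\begin{equation}\label{rho}
\rho(k)=\frac{h(k)\log k}{3k},\qquad\text{so that}\qquad 0\le\rho(k)\le\tfrac13\log k .
\end{equation}

\subsection{}
Let $\Gamma=\{\la,\lb,\lc,\lG\}$. The letters $\lb,\lc,\lG$ are called \emph{marks}, and $t(w)$
is the number of marks in a word $w$. A \emph{block of order} $k\ge2$ with \emph{digits}
$z_1,\ldots,z_k\in\{0,\ldots,k-1\}$ is the word
$$
\lG\,\prod_{i=1}^k\bigl(\la^{z_i}\,\lc\,\la^{k+i-z_i}\,\lb\bigr).
$$
It has length $L_k=(k+1)(3k+2)/2$ and contains $2k+1$ marks. Note that
\begin{equation}\label{dens}
\frac4{3k+4}\le\frac{2k+1}{L_k}\le\frac4{3k}.
\end{equation}
A block is \emph{admissible} if $z_i=0$ for $i>h(k)$. There are $k^{h(k)}$ admissible blocks of
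order $k$.

We define three languages. For a mark $x$, the language $K_x$ consists of the words $uxv$ in
which $u,v$ do not contain $x$ and the following condition holds:
\begin{itemize}
\item for $x=\lb$: either $\lG$ occurs in $uv$, or $|v|=|u|+1$;
\item for $x=\lc$: the letter $\lb$ occurs in $u$;
\item for $x=\lG$: the words $\lG u$ and $\lG v$ are admissible blocks of the same order, and
the digit string of $\lG u$ is lexicographically smaller than that of $\lG v$.
\end{itemize}
Each $K_x$ is decidable in logarithmic space and contains no word of length one.

A word is \emph{valid} if, for each mark $x$ and each subword $xuxvx$ with $u,v$ free of $x$, we
have $uxv\in K_x$. Subwords of valid words are valid. The product $W_k$ of all admissible
blocks of order $k$, taken in lexicographic order, is valid. Let $t_m$ be the largest number of
marks in a valid word of length $m$.

\begin{lemma}\label{marks}
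Let $\lambda=\log m$, and let $\rho^-_m$ and $\rho^+_m$ be the minimum and maximum of $\rho(k)$
over $\sqrt\lambda\le k\le\lambda^2$. Then, as $m\to\infty$,
$$
\rho_m^--o(1)\le\frac{t_m\log m}{4m}\le\rho_m^++o(1).
$$
In particular, $t_m\log m/m=O(\log\log m)$ and $t_m=o(m)$.
\end{lemma}

\begin{proof}
Consider first a valid word of length at most $m$ without $\lG$. The gaps between successive
letters $\lb$ have increasing lengths, so there are $O(\sqrt m)$ such letters. By the condition
for $\lc$, the number of letters $\lc$ exceeds the number of letters $\lb$ by at most two. So
the word has $O(\sqrt m)$ marks.

Now let $w=w_0\lG w_1\cdots\lG w_r$ be valid of length $m$, with all $w_i$ free of $\lG$. If
$r\le2$, then $t(w)=O(\sqrt m)$. If $r\ge3$, then $\lG w_1,\ldots,\lG w_{r-1}$ are distinct
admissible blocks of one order $k$. Their total length $m'$ is at most $m$ and at most
$L_kk^{h(k)}$. By \eqref{dens},
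$$
\frac{t(w)\lambda}{4m}\le\frac{m'}m\cdot\frac\lambda{3k}+o(1).
$$
The right-hand side is $o(1)$ if $m'\le m/\lambda^2$ or $k>\lambda^2$. In the remaining case
$$
\lambda\le\log m'+2\log\lambda\le h(k)\log k+O(\log\lambda).
$$
Since $h(k)\le k$, this forces $k\ge\sqrt\lambda$ for large $m$. Dividing by $3k$, we get
$\lambda/(3k)\le\rho(k)+o(1)\le\rho_m^++o(1)$. This proves the upper bound.

For the lower bound write $\rho=\rho_m^-$. We may assume $\rho>1/\sqrt\lambda$, and
$\rho\le\log\lambda$ by \eqref{rho}. So $k=\lceil\lambda/(3\rho)\rceil$ lies between
$\sqrt\lambda$ and $\lambda^2$ for large $m$. Then $h(k)\log k=3k\rho(k)\ge\lambda$, whence
$|W_k|\ge m$. By \eqref{dens}, the prefix of $W_k$ of length $m$ has at least
$4(m-L_k)/(3k+4)$ marks. Therefore
$$
\frac{t_m\lambda}{4m}\ge\Bigl(1-\frac{L_k}m\Bigr)\frac\lambda{\lambda/\rho+7}=\rho-o(1).
$$
The last assertions follow from $\rho_m^+\le\log\lambda$.
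\end{proof}

\subsection{}
Validity will be checked by \emph{pebble automata}. Such an automaton has finitely many states,
one of them called \emph{dead}, a head numbered $0$, and pebbles numbered $1,\ldots,\kappa$. A
\emph{configuration} on a nonempty word $u$ consists of a state and of positions in $u$ for the
head and the pebbles. In any state other than the dead one, the automaton makes a uniquely
determined step. The step depends on the state, on the letter and the pebbles under the head,
and on whether the head is at the first or last position. It changes the state and may move the
head to an adjacent position of $u$, together with some of the pebbles under it. The word $u$
is never changed.

We need automata that give the correct answer without being initialized.

\begin{lemma}\label{aut}
Let $K$ be decidable in logarithmic space and contain no word of length one. There is a pebble
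automaton with the following properties for every nonempty word $u$. If $u\notin K$, then every
configuration on $u$ leads to the dead state. If $u\in K$, then some configuration on $u$ never
leads to it.
\end{lemma}

\begin{proof}
A language decidable in logarithmic space is decided by a deterministic two-way finite
automaton $\mathcal H$ with several reading heads, which halts on every input \cite{Ha}. We may
assume that the heads stay on $u$ and detect its ends, because a head standing on an end marker
can be recorded in the state. We may also assume that a step is defined in every nonhalting
configuration. Fix $r$ such that $\mathcal H$ has fewer than $|u|^r$ configurations on every $u$
with $|u|\ge2$.

Our automaton dies at once if its position is both first and last. Otherwise it keeps the state
of $\mathcal H$ in its own state and the head positions of $\mathcal H$ in pebbles. Another $r$
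pebbles serve as the digits, in base $|u|$, of a clock. It repeats the following round.
\begin{itemize}
\item[1.] If $\mathcal H$ is in its rejecting state, die. If $\mathcal H$ has not halted,
perform one step of $\mathcal H$.
\item[2.] Add one to the clock modulo $|u|^r$. If the result is zero, return $\mathcal H$ to its
initial configuration.
\end{itemize}
A round is a fixed program without loops, whose instructions are of two kinds: single moves,
and walks in one direction that stop at a specified pebble or at the end of $u$. Each
instruction terminates from any configuration. So from any configuration the automaton either
dies or reaches the beginning of a round, and all later rounds are executed correctly. Unless it
dies first, the clock reaches zero, and then the true computation of $\mathcal H$ is simulated
to its end. If $u\notin K$, the automaton dies. If $u\in K$, it never dies when started at the
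beginning of a round with $\mathcal H$ in its initial configuration.
\end{proof}

\subsection{}
We now turn the automata into defining relations.

\begin{propos}\label{semi}
There are a finite alphabet $\Sigma$, a map $s\mapsto\bar s$ from $\Sigma$ to $\Gamma$, extended
to words, and a semigroup with zero $\Pi$ generated by $\Sigma$, with the following properties.
\begin{itemize}
\item[(1)] $\Pi$ is defined by finitely many relations, each of the form $u=0$, or $u=v$ with
$\bar u=\bar v$.
\item[(2)] A word over $\Gamma$ is valid if and only if it equals $\bar w$ for some word $w$
that is nonzero in $\Pi$.
\item[(3)] The number of words of length $m$ over $\Sigma$ that are nonzero in $\Pi$ is
$e^{o(m)}$.
\end{itemize}
\end{propos}

\begin{proof}
Apply Lemma~\ref{aut} to $K_\lb,K_\lc,K_\lG$. We may assume that the three automata have the
same number $\kappa$ of pebbles. Put $O=\{0,\ldots,\kappa\}$.

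A letter $s\in\Sigma$ consists of a letter $\bar s\in\Gamma$, a bit $p_x(s)$ for each mark $x$,
and an entry on each of six \emph{tracks} $(x,\epsilon)$, where $x$ is a mark and
$\epsilon\in\{0,1\}$. We call $s$ a \emph{cut} of the track $(x,\epsilon)$ if $\bar s=x$ and
$p_x(s)=\epsilon$. The entry of a cut is blank. Any other entry is a pair of sets
$I\subseteq J\subseteq O$, together with a state of the automaton for $K_x$ if
$0\in J\setminus I$. Here $I$ lists the objects (head and pebbles) to the left of this position,
and $J\setminus I$ lists those at this position.

A word is \emph{regular} if each of its two-letter subwords $ss'$ satisfies these conditions:
\begin{itemize}
\item for each mark $x$, we have $p_x(s')\ne p_x(s)$ if and only if $\bar s'=x$;
\item on each track, $J(s)=I(s')$ if neither letter is a cut, $I(s')=\emptyset$ if $s$ is a cut,
and $J(s)=O$ if $s'$ is a cut.
\end{itemize}
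In a regular word the occurrences of $x$ are alternately cuts of $(x,0)$ and of $(x,1)$. A
\emph{segment} of a track is the subword strictly between two successive cuts. Thus the images
of the segments of these two tracks are exactly the words $uxv$ tested in the definition of
validity. The entries along a segment describe one configuration of the automaton, and every
configuration can be described in this way.

The relations of $\Pi$ are the following.
\begin{itemize}
\item[(i)] $ss'=0$ if $ss'$ is not regular.
\item[(ii)] $s=0$ if $s$ carries a dead state.
\item[(iii)] Let $u=ss's''$ be regular, and let $s'$ carry the head of some track in a state
that is not dead. Then $u=v$, where $v$ is obtained by performing one step on that track.
\end{itemize}
The step in (iii) is determined by $u$: the head is at the first or last position exactly when
$s$ or $s''$, respectively, is a cut. It never moves the head onto a cut. The word $v$ is
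regular. The images in $\Gamma$, the bits and the other tracks are unchanged, and so are the set
$I$ of the first letter and the set $J$ of the last. Hence (iii), applied in either direction
inside any word, preserves regularity. Property (1) is clear.

Suppose that $\bar w$ is not valid. If $w$ is not regular, then $w=0$. Otherwise some segment of
a track $(x,\epsilon)$ has its image outside $K_x$. Whatever configuration it carries, the
relations (iii) lead to the dead state, so again $w=0$.

Conversely, take a valid word and choose the bits according to the first regularity condition.
On every segment place a configuration that never dies. On each track put $I=J=O$ before the
first cut and $I=J=\emptyset$ after the last cut; if the track has no cut, put $I=J=\emptyset$
throughout. We obtain a regular word in which heads occur only inside segments and every
segment carries a configuration that never dies. These properties are preserved by (iii) in
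both directions. Indeed, the automata are deterministic, so a configuration that is not dead
leads to death if and only if its successor does. No word with these properties contains the
left side of (i) or (ii). So our word is nonzero, which proves (2).

Finally, let $w\ne0$ have length $m$. It is regular, and $\bar w$ has at most $t_m$ marks. On
each track there are at most $t_m+1$ maximal subwords without cuts, and each has at most
$\kappa+1$ positions with $I\ne J$. Two adjacent letters coincide if both have image $\la$ and
both have $I=J$ on all tracks. Thus adjacent letters of $w$ differ in at most $C(t_m+1)$ places,
for a constant $C$. The number of such words is at most
$\sum_{i\le C(t_m+1)}\binom mi|\Sigma|^{i+1}$. This is $e^{o(m)}$ because $t_m=o(m)$.
\end{proof}

\section{Finitely based varieties with prescribed exponents}\label{s4}

Fix $\nu\in\{1,2\}$ and a number $\delta\le1/8$ that is the reciprocal of a positive integer.
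Put
\begin{equation}\label{Phi}
\Phi=\delta^{-\delta}(1-\delta)^{-(1-\delta)}\quad\text{if }\nu=1,\qquad
\Phi=1\quad\text{if }\nu=2 .
\end{equation}
Let $h$, $\Sigma$ and $\Pi$ be as in Section~\ref{s3}. We shall represent each letter of
$\Sigma$ by a multilinear element of $\mathcal T$ of large degree $\ell$. The resulting
exponents will not depend on $\ell$. This matters, because $\ell$ is chosen after $\Sigma$.

\subsection{}
Let $\ell$ be a multiple of $4/\delta$ with $\ell\ge16|\Sigma|$ and $\delta\ell\ge10$. Among the
$\ell/2-7$ even integers from $14$ to $\ell-2$ choose pairwise disjoint sets $\Theta$, $Z_0$
and $Z_s$, $s\in\Sigma$, with
$$
|\Theta|=\ell/4,\qquad |Z_0|=\delta\ell-10,\qquad |Z_s|=2 .
$$
For a letter $s$ we divide the positions $1,\ldots,\ell$ into three kinds.
\begin{itemize}
\item The $\delta\ell$ positions in $\{1,2,3,4,7,8,9,10\}\cup Z_0\cup Z_s$ are \emph{minus}
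positions.
\item If $\bar s$ is a mark, the positions in $\Theta$ are \emph{free}. Otherwise there are no
free positions.
\item All remaining positions are \emph{plus} positions.
\end{itemize}
By concatenation, a word $w\in\Sigma^m$ assigns a kind to each of the positions
$1,\ldots,\ell m$. We say that a word $u$ \emph{occurs in $w$ at $i$} if $w=w_1uw_2$ and
$i=\ell|w_1|$.

\begin{lemma}\label{code}
Let $w\in\Sigma^m$, $s\in\Sigma$ and $0\le i\le\ell(m-1)$. If $s$ does not occur in $w$ at $i$,
then there are two minus positions $j$ of $s$ for which $i+j$ is a plus position of $w$.
\end{lemma}

\begin{proof}
If $\ell$ divides $i$, take the two elements of $Z_s$. Suppose it does not. The maximal
intervals without plus positions of $w$ are single points and the translates of $\{1,2,3,4\}$
and $\{7,8,9,10\}$ by multiples of $\ell$. Hence each of the sets $i+\{1,2,3,4\}$ and
$i+\{7,8,9,10\}$ contains a plus position, unless $i\equiv\pm6\pmod\ell$. If $i\equiv6$, the
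second set contains positions congruent to $13$ and $15$. If $i\equiv-6$, the first contains
positions congruent to $\ell-5$ and $\ell-3$. All of these are plus positions.
\end{proof}

If $\nu=1$, call the plus positions \emph{symmetric} and the minus positions \emph{skew}. If
$\nu=2$, call both kinds symmetric; there are then no skew positions. A \emph{filling} of
$w\in\Sigma^m$ is a multilinear monomial of $\mathcal T$ of degree $\ell m$ that has the
operator $T_\nu$ at the minus positions of $w$ and $T_1$ at all others. The \emph{distribution}
$D$ of a filling $f$ consists of three data: the set of variables at symmetric positions, the
set of variables at skew positions, and the ordered list of variables at free positions. The
\emph{sign} $\sgn f$ is the sign of the permutation that arranges the variables at skew
positions in increasing order. Words $u,v$ with $\bar u=\bar v$ have the same possible
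distributions.

Let $[w,D]$ be the average of $(\sgn f)f$ over all fillings $f$ of $w$ with distribution $D$.
Let $\varphi_{w,D}$ be the linear functional that takes the value $\sgn f$ on these fillings and
vanishes on all other monomials. Under permutations of the variables among positions, it is
symmetric in the symmetric positions of $w$ and alternating in the skew ones.

For $s\in\Sigma$ define a linear operator $e_s$ on multilinear elements of degree $\ell$. It
sends a filling $f$ of $s$ with distribution $D$ to $(\sgn f)[s,D]$, and all other monomials to
zero. In other words, it keeps the monomials with the correct operators, averages over the
symmetric positions and alternates over the skew ones. Let $e_s^i$ denote this operator applied
to the positions $i+1,\ldots,i+\ell$ of a longer monomial, and put
$$
e^i=\sum_{s\in\Sigma}e_s^i,\qquad
e_u^i=e_{s_1}^ie_{s_2}^{i+\ell}\cdots e_{s_r}^{i+(r-1)\ell}\quad\text{for }u=s_1\ldots s_r .
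$$
The factors of $e_u^i$ commute, and $e_u^0[u,D]=[u,D]$.

\begin{lemma}\label{orth}
Let $i+\ell|u|\le\ell|w|$. Then $\varphi_{w,D}\circ e_u^i=\varphi_{w,D}$ if $u$ occurs in $w$ at
$i$, and $\varphi_{w,D}\circ e_u^i=0$ otherwise.
\end{lemma}

\begin{proof}
It is enough to treat a single letter $u=s$. If $s$ occurs at $i$, the claim follows from the
symmetries of $\varphi_{w,D}$. Otherwise take the two positions given by Lemma~\ref{code}. For
$\nu=1$, the image of $e_s^i$ is alternating in them, whereas $\varphi_{w,D}$ is symmetric. For
$\nu=2$, the image has the operator $T_2$ there, whereas $\varphi_{w,D}$ is supported on
monomials that have $T_1$ there.
\end{proof}

\subsection{}
Let $S$ consist of the differences of the two sides of the following relations. A relation of
degree $r$ is written in the variables $x_1,\ldots,x_r$, so $S$ is finite.
\begin{itemize}
\item[(S1)] $f=e^0f+e^1f+\dots+e^{\ell-1}f$ for each multilinear monomial $f$ of degree
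$2\ell-1$.
\item[(S2)] $e^0f=e^\ell e^0f$ for each multilinear monomial $f$ of degree $2\ell$.
\item[(S3)] $e_u^0f=(\sgn f)[u,D]$ for each $u\in\Sigma^2$ and each filling $f$ of $u$, where
$D$ is the distribution of $f$.
\item[(S4)] $[u,D]=0$, respectively $[u,D]=[v,D]$, for each defining relation $u=0$,
respectively $u=v$, of $\Pi$ and each distribution $D$.
\end{itemize}
Renaming the variables turns each relation, up to sign, into one of the same form. Let
$\mathcal I$ and $d_n$ be defined by $S$ as in Section~\ref{s2}. Write $\Delta(w)$ for the
number of distributions of $w$ on a given set of $\ell|w|$ variables.

\begin{lemma}\label{upper}
For $n\ge4\ell$,
$$
d_n\le\ell(\nu n)^{2\ell}\max_{n/\ell-2<m\le n/\ell}\ \sum_w\Delta(w),
$$
where the sum is over the words of length $m$ that are nonzero in $\Pi$.
\end{lemma}

\begin{proof}
We compute modulo $\mathcal I$. Let $f$ be a multilinear monomial of degree $n$. By (S1),
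$f\equiv\sum_{i<\ell}e^if$. Repeated use of (S2) gives
$$
e^if\equiv e^{i+(m-1)\ell}\cdots e^{i+\ell}e^if=\sum_{w\in\Sigma^m}e_w^if,
\qquad m=\lfloor(n-i)/\ell\rfloor .
$$
Each nonzero summand has the form $f_1(e_w^0f')f_2$, where $f_1,f_2$ are monomials of degree
less than $\ell$ and $f'$ is a filling of $w$.

By (S3), the class of $e_w^0f'$ is unchanged if we transpose the variables at two symmetric
positions of $f'$ that belong to the same letter or to adjacent letters. It changes sign if we
do this at two skew positions. Every letter has symmetric positions and, if $\nu=1$, skew
positions. So these transpositions generate all permutations of the symmetric positions and of
the skew positions of $w$. Averaging over them, we obtain
$$
e_w^0f'\equiv(\sgn f')\,e_w^0[w,D]=(\sgn f')[w,D],
$$
where $D$ is the distribution of $f'$.

Now let $w=w_1uw_2$. Group the terms of $[w,D]$ according to the fillings $g_1,g_2$ of
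$w_1,w_2$ and the distribution $D'$ of the middle part. This writes $[w,D]$ as a linear
combination of products $g_1[u,D']g_2$. The coefficients do not change if $u$ is replaced by a
word $v$ with $\bar v=\bar u$. Indeed, the sign of a product of three fillings is determined by
their signs and their sets of skew variables. Therefore (S4) gives $[w,D]\equiv0$ whenever $w=0$
in $\Pi$. It remains to note that there are $\ell$ values of $i$ and, for each, at most
$(\nu n)^{2\ell}$ pairs $f_1,f_2$.
\end{proof}

\begin{lemma}\label{lower}
If $w\in\Sigma^m$ is nonzero in $\Pi$, then $d_{\ell m}\ge\Delta(w)$.
\end{lemma}

\begin{proof}
Let $\omega$ be the set of words equal to $w$ in $\Pi$. They all have the same image $\bar w$.
For each distribution $D$ of $w$ on $x_1,\ldots,x_{\ell m}$ put
$\varphi_D=\sum_{w'\in\omega}\varphi_{w',D}$. We show that $\varphi_D$ vanishes on every
multilinear product $f_1gf_2$, where $g$ is a renamed element of $S$ and $f_1,f_2$ are
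monomials. Let $i=\deg f_1$.

By Lemma~\ref{orth}, $\varphi_{w',D}\circ e^j$ equals $\varphi_{w',D}$ if $\ell$ divides $j$,
and is zero otherwise. This settles (S1), since exactly one of $i,\ldots,i+\ell-1$ is divisible
by $\ell$. It also settles (S2).

Consider (S3). Both sides, multiplied by $f_1$ and $f_2$, lie in the image of $e_u^i$. So
$\varphi_{w',D}$ vanishes on both unless $u$ occurs in $w'$ at $i$. If it does, the symmetries
of $\varphi_{w',D}$ show that its value on both sides is $\varphi_{w',D}(f_1ff_2)$.

Consider (S4), with a distribution $D'$. Again $\varphi_{w',D}(f_1[u,D']f_2)=0$ unless $u$
occurs in $w'$ at $i$. For a relation $u=0$ this never happens, since $w'\ne0$. For a relation
$u=v$, the map $w_1uw_2\mapsto w_1vw_2$ is a bijection from the words of $\omega$ that have $u$
at $i$ to those that have $v$ at $i$. Moreover,
$$
\varphi_{w_1uw_2,D}(f_1[u,D']f_2)=\varphi_{w_1vw_2,D}(f_1[v,D']f_2).
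$$
Indeed, both numbers vanish unless $f_1,f_2$ are fillings of $w_1,w_2$ that combine with $D'$ to
give $D$, and in that case both equal the same sign. Summing over $\omega$ settles (S4).

Thus the functionals $\varphi_D$ vanish on $\mathcal I$. By Lemma~\ref{orth},
$\varphi_{w',D}([w,D'])=0$ for $w'\ne w$. So $\varphi_D([w,D'])$ is $1$ for $D'=D$ and $0$
otherwise, and the $\Delta(w)$ functionals $\varphi_D$ are linearly independent.
\end{proof}

\subsection{}
The two bounds agree to exponential order, and a suitable choice of $h$ makes them follow any
computable sequence.

\begin{propos}\label{main}
Let $q_1,q_2,\ldots$ be a computable sequence of nonnegative rational numbers, and put
$R_j=\Phi\cdot2^{q_j}$, with $\Phi$ given by \eqref{Phi}. In each of the four cases of
Lemma~\ref{var} there is a finitely based variety $\V$ of the kind described there such that
$$
\lexp(\V)=\liminf_{j\to\infty}R_j,\qquad \uexp(\V)=\limsup_{j\to\infty}R_j .
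$$
Moreover, there are integers $N_j\to\infty$ and numbers $\varepsilon_j\to0$ such that, for all
large $j$,
\begin{equation}\label{plateau}
\Bigl|\frac1n\log c_n(\V)-\log R_j\Bigr|\le\varepsilon_j
\qquad\text{whenever}\quad\sqrt{N_j}\le n\le N_j .
\end{equation}
\end{propos}

\begin{proof}
First let $h$ be arbitrary, and let $\V$ be the variety given by $S$ and Lemma~\ref{var}. Let
$w\in\Sigma^m$ be nonzero in $\Pi$, and put $n=\ell m$ and $t=t(\bar w)$. The word $w$ has
$\ell t/4\le n/4$ free positions and $n'$ skew positions, where $n'=\delta n$ for $\nu=1$ and
$n'=0$ for $\nu=2$. Hence
$$
\Delta(w)=\binom n{n'}\,(n-n')(n-n'-1)\cdots(n-n'-\ell t/4+1).
$$
The last $\ell t/4$ factors lie between $n/2$ and $n$, and $t\le t_m=o(m)$. By Stirling's
formula,
\begin{equation}\label{Delta}
\frac1n\log\Delta(w)=\log\Phi+\frac{t\log m}{4m}+o(1),
\end{equation}
uniformly in $w$.

Now let $n$ be any large integer. For an upper bound on $d_n$, combine Lemma~\ref{upper},
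Proposition~\ref{semi}(3) and \eqref{Delta} with $t\le t_m$. For a lower bound, take
$m=\lceil n/\ell\rceil$. By Proposition~\ref{semi}(2) there is a nonzero word of length $m$ with
$t=t_m$. Apply Lemma~\ref{lower} to it, and descend from $\ell m$ to $n$ by \eqref{step}. In both
bounds $\ell m=n+O(1)$, and the right side of \eqref{Delta} is $O(\log\log m)$. So replacing
$\ell m$ by $n$, or $d_{n-2}$ by $c_n(\V)$, costs only $o(1)$. Lemma~\ref{marks} now gives
\begin{equation}\label{sandwich}
\min_{k\in J_n}\rho(k)-o(1)\le\frac1n\log c_n(\V)-\log\Phi\le\max_{k\in J_n}\rho(k)+o(1),
\end{equation}
where $J_n$ is the set of integers between $(\log n)^{1/3}$ and $(\log n)^3$.

It remains to choose $h$. Fix a Turing machine that prints $q_1,q_2,\ldots$ as quotients of
binary integers, at most one symbol per step. Let $\tau(k)$ be the largest integer $\tau\ge0$
with $2^{2^{2^\tau}}\le k$, or $0$ if there is none. Let $j(k)$ be the number of terms that the
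machine completes in $\tau(k)$ steps, and put $q_0=0$. Define
$$
h(k)=\min\Bigl\{k,\ \Bigl\lfloor\frac{3k\,q_{j(k)}}{\lceil\log_2k\rceil}\Bigr\rfloor\Bigr\}.
$$
This function is computable in space $O(\log k)$. For large $k$ we have
$q_{j(k)}\le2^{\tau(k)}\le\log_2\log_2k$, so
$$
\rho(k)=q_{j(k)}\log2+o(1).
$$
Since $j(k)\to\infty$, it follows from \eqref{sandwich} that $\lexp(\V)\ge\liminf R_j$ and
$\uexp(\V)\le\limsup R_j$.

For each $j\ge2$ there is a time $\tau\ge j$ at which exactly $j$ terms are complete. Put
$y_j=2^{2^{2^\tau}}$. Then $j(k)=j$ for $y_j\le k\le y_j^{15}$. Take
$N_j=\lceil e^{y_j^4}\rceil$. If $\sqrt{N_j}\le n\le N_j$, then $J_n\subseteq[y_j,y_j^{15}]$, so
\eqref{sandwich} gives \eqref{plateau}. The two reverse inequalities follow from
\eqref{plateau}.
\end{proof}

\begin{theorem}\label{t1}
Let $1\le\alpha\le\beta\le\infty$. A finitely based variety $\V$ with
$$
\lexp(\V)=\alpha,\qquad\uexp(\V)=\beta
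$$
exists if and only if the pair $(\alpha,\beta)$ is effective. In that case $\V$ can be defined
by one identity with rational coefficients and can be chosen to satisfy
$(x_1x_2)(x_3x_4)\equiv0$. If $\alpha>1$, it can in addition be chosen to satisfy any one of the
identities $x(yz)\equiv0$, $xy\equiv yx$, $xy\equiv-yx$.
\end{theorem}

\begin{proof}
Necessity is Lemma~\ref{nec}. Conversely, let $(r_j)$ be a computable sequence of rational
numbers with lower limit $\alpha$ and upper limit $\beta$. For the general assertion take
$\nu=2$, so that $\Phi=1\le\alpha$. For the three special classes take $\nu=1$ and choose
$\delta$ so small that $\Phi<\alpha$. Compute nonnegative rational numbers $q_j$ within $1/j$ of
$\log_2\max\{1,r_j/\Phi\}$. The numbers $R_j=\Phi\cdot2^{q_j}$ have lower limit $\alpha$ and
upper limit $\beta$, so Proposition~\ref{main} applies. All the identities constructed have
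rational coefficients.
\end{proof}

For example, if $\nu=2$ and $q_j$ is alternately $1$ and $2$, we obtain one identity whose
variety has lower exponent $2$ and upper exponent $4$. Taking $\alpha=\beta$ in the theorem, and
recalling that nilpotent varieties have exponent $0$, we get the set of values.

\begin{corollary}\label{c1}
A real number is the PI-exponent of a finitely based variety if and only if it is $0$ or a limit
computable number in $[1,\infty)$.
\end{corollary}

\begin{corollary}\label{c2}
No algorithm decides, given an identity with rational coefficients whose variety has upper
exponent at most $4$, whether the PI-exponent of this variety exists. No algorithm decides,
given an identity whose variety has PI-exponent $2$ or $4$, which of the two values occurs.
\end{corollary}

\begin{proof}
Every step of the construction is effective, so the identity can be computed from a program for
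$(q_j)$. Take $\nu=2$. Given a Turing machine, put $q_j=1$ if it has not halted within $j$
steps. Otherwise let $q_j$ be $1$ or $2$ according to the parity of $j$. The exponent exists if
and only if the machine never halts. For the second assertion, put $q_j=2$ after halting.
\end{proof}

\section{Exponents of algebras with an adjoined unit}\label{s5}

\subsection{}
Write $B^\#=F1\oplus B$ for the algebra obtained from $B$ by adjoining a unit. For
anticommutative $B$ the identities of $B^\#$ can be described exactly. The argument is the one
that Ratseev \cite{Ra} used to relate Lie algebras to Poisson algebras; it does not need the
Jacobi identity.

\begin{lemma}\label{unit}
Let $B\ne0$ be an anticommutative algebra. Then
\begin{equation}\label{binom}
c_n(B^\#)=1+\sum_{k=2}^n\binom nk c_k(B).
\end{equation}
If $B$ is finitely based, then so is $B^\#$.
\end{lemma}

\begin{proof}
Put $x\circ y=(xy+yx)/2$ and $\{x,y\}=(xy-yx)/2$, so that $xy=x\circ y+\{x,y\}$. In $B^\#$ we
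have $B\circ B=0$ and $\{1,x\}=0$, and the bracket restricts to the product of $B$. Hence
$B^\#$ satisfies
$$
(x\circ y)\circ z\equiv x\circ(y\circ z),\qquad
\{x\circ y,z\}\equiv x\circ\{y,z\}+y\circ\{x,z\},\qquad
\{x,y\}\circ\{z,t\}\equiv0 .
$$
It also satisfies each member of a multilinear basis of $Id(B)$, rewritten with brackets in
place of products. We show that these identities form a basis of $Id(B^\#)$.

Modulo the three displayed identities, each $f\in P_n$ can be written as
$$
f\equiv\lambda\,x_1\circ\dots\circ x_n+\sum_{Y}x_{Y^c}\circ f_Y .
$$
Here $Y$ runs over the subsets of $\{1,\ldots,n\}$ with $|Y|\ge2$, the factor $x_{Y^c}$ is the
$\circ$-product of the variables with indices outside $Y$ (omitted if there are none), and $f_Y$
is a multilinear bracket polynomial in the variables with indices in $Y$. If $\lambda=0$ and all
$f_Y$ are identities of $B$, then $f$ follows from the listed identities.

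Conversely, let $f\in Id(B^\#)$. Substituting $1$ for all variables gives $\lambda=0$. Suppose
that some $f_Y$ is not an identity of $B$, and take such a $Y$ minimal under inclusion.
Substitute elements of $B$ for the variables indexed by $Y$ and $1$ for the others. The terms
with $Y'\not\subseteq Y$ vanish because $1$ enters a bracket. The terms with $Y'\subsetneq Y$
vanish by minimality. So $f_Y$ vanishes on $B$, a contradiction. This proves both assertions.
\end{proof}

\begin{theorem}\label{t2}
Let $2<\alpha\le\beta\le\infty$. A finitely based algebra $A$ with unit such that
$\lexp(A)=\alpha$ and $\uexp(A)=\beta$ exists if and only if the pair $(\alpha,\beta)$ is
effective. In that case one can take $A=B^\#$, where $B$ is a finitely based anticommutative
algebra with $\lexp(B)=\alpha-1$ and $\uexp(B)=\beta-1$.
\end{theorem}

\begin{proof}
Necessity is again Lemma~\ref{nec}. Conversely, the pair $(\alpha-1,\beta-1)$ is effective and
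$\alpha-1>1$. Let $B$ generate the anticommutative variety constructed for this pair in
Theorem~\ref{t1}, and let $R_j,N_j,\varepsilon_j$ be as in Proposition~\ref{main}. By
Lemma~\ref{unit}, the algebra $A=B^\#$ is finitely based. Formula \eqref{binom} and the binomial
theorem give $\lexp(A)\ge\alpha$ and $\uexp(A)\le\beta$.

For the reverse inequalities take $n=N_j$. Since $c_k(B)\le4^kk!$, the terms of \eqref{binom}
with $k<\sqrt n$ have sum $e^{o(n)}$. The other terms are estimated by \eqref{plateau}. For
large $n$ and all $z\ge1/2$, the terms with $k\ge\sqrt n$ make up at least half of
$\sum_k\binom nkz^k$. Therefore
$$
\tfrac12\bigl(1+R_je^{-\varepsilon_j}\bigr)^n\le c_n(A)\le
\bigl(1+R_je^{\varepsilon_j}\bigr)^n+e^{o(n)} .
$$
So $\sqrt[n]{c_n(A)}=(1+R_j)e^{o(1)}$ along $n=N_j$. The numbers $1+R_j$ have lower limit
$\alpha$ and upper limit $\beta$.
\end{proof}

\subsection{}
We finish with the finitely based counterpart of the realization theorem of \cite{ZR}.

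\begin{corollary}\label{c3}
A real number is the PI-exponent of a nonzero finitely based algebra with unit if and only if it
is $1$ or a limit computable number in $[2,\infty)$.
\end{corollary}

\begin{proof}
The field $F$ has exponent $1$. The infinite-dimensional Grassmann algebra is finitely based and
has $c_n=2^{n-1}$ \cite{KR}. Limit computable numbers greater than $2$ are covered by
Theorem~\ref{t2}. By Lemma~\ref{nec}, it remains to exclude the interval $(1,2)$. This is the
standard argument with proper polynomials; compare \cite{DH}.

Let $A$ be an algebra with unit. Let $\gamma_k$ be the dimension of the space of multilinear
polynomials of degree $k$, taken modulo $Id(A)$, that vanish when any one variable is replaced
by $1$; put $\gamma_0=1$. For $f\in P_n$ and $Y\subseteq\{1,\ldots,n\}$, let $f|_Y$ be the result
of replacing the variables with indices outside $Y$ by $1$. Filtering by the least $|Y|$ for
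which $f|_Y$ is not an identity, we get $c_n(A)\le\sum_k\binom nk\gamma_k$. So $\exp(A)=1$ if
only finitely many $\gamma_k$ are nonzero.

Suppose that $\gamma_k\ne0$, and let $f$ be a nonzero element of the corresponding space. For
each $k$-subset $Y$ of $\{1,\ldots,2k\}$, write $f$ in the variables indexed by $Y$ and multiply
it successively by the remaining variables. The resulting polynomials are linearly independent
modulo $Id(A)$, because the substitution $|_Y$ annihilates all but one of them. Hence
$c_{2k}(A)\ge\binom{2k}k$. If this happens for infinitely many $k$, then $\uexp(A)\ge2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} D.~J.~Anick, Diophantine equations, Hilbert series, and undecidable spaces,
\emph{Ann. of Math.} 122 (1985), 87--112.

\bibitem{DH} V.~Drensky, R.~Holtkamp, Constants of formal derivatives of non-associative
algebras, Taylor expansions and applications, \emph{Rend. Circ. Mat. Palermo} 55 (2006),
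369--384.

\bibitem{GMZ} A.~Giambruno, S.~Mishchenko, M.~Zaicev, Codimensions of algebras and growth
functions, \emph{Adv. Math.} 217 (2008), 1027--1052.

\bibitem{GSZ} A.~Giambruno, I.~Shestakov, M.~Zaicev, Finite-dimensional non-associative algebras
and codimension growth, \emph{Adv. in Appl. Math.} 47 (2011), 125--139.

\bibitem{GZ} A.~Giambruno, M.~Zaicev, Exponential codimension growth of PI algebras: an exact
estimate, \emph{Adv. Math.} 142 (1999), 221--243.

\bibitem{GZbook} A.~Giambruno, M.~Zaicev, \emph{Polynomial identities and asymptotic methods},
Amer. Math. Soc., Providence, 2005.

\bibitem{Ha} J.~Hartmanis, On non-determinancy in simple computing devices, \emph{Acta
Informatica} 1 (1972), 336--344.

\bibitem{HM} M.~Hochman, T.~Meyerovitch, A characterization of the entropies of multidimensional
shifts of finite type, \emph{Ann. of Math.} 171 (2010), 2011--2038.

\bibitem{Kem} A.~R.~Kemer, Finite basis property of identities of associative algebras,
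\emph{Algebra and Logic} 26 (1987), 362--397.

\bibitem{KS} O.~G.~Kharlampovich, M.~V.~Sapir, Algorithmic problems in varieties,
\emph{Internat. J. Algebra Comput.} 5 (1995), 379--602.

\bibitem{KP} A.~Khoroshkin, D.~Piontkovski, On generating series of finitely presented operads,
\emph{J. Algebra} 426 (2015), 377--429; arXiv:1202.5170.

\bibitem{KR} D.~Krakowski, A.~Regev, The polynomial identities of the Grassmann algebra,
\emph{Trans. Amer. Math. Soc.} 181 (1973), 429--438.

\bibitem{MV} S.~Mishchenko, A.~Valenti, Correspondence between some metabelian varieties and
left nilpotent varieties, \emph{J. Pure Appl. Algebra} 225 (2021).

\bibitem{Pi} D.~Piontkovski, Growth in varieties of multioperator algebras and Groebner bases in
operads, \emph{Proceedings of ISSAC 2017}; arXiv:1705.03356.

\bibitem{Po} E.~L.~Post, Recursive unsolvability of a problem of Thue, \emph{J. Symbolic Logic}
12 (1947), 1--11.

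\bibitem{Ra} S.~M.~Ratseev, Correlation of Poisson algebras and Lie algebras in the language of
identities, \emph{Mat. Zametki} 96:4 (2014), 567--577.

\bibitem{Reg} A.~Regev, Existence of identities in $A\otimes B$, \emph{Israel J. Math.} 11
(1972), 131--152.

\bibitem{RZ20} D.~D.~Repov\v s, M.~V.~Zaicev, On existence of PI-exponents of unital algebras,
\emph{Electron. Res. Arch.} 28 (2020), 853--859; arXiv:2006.10335.

\bibitem{ZLie} M.~V.~Zaicev, Integrality of exponents of codimension growth of
finite-dimensional Lie algebras, \emph{Izv. Math.} 66 (2002), 463--487.

\bibitem{Z14} M.~V.~Zaicev, On existence of PI-exponents of codimension growth, \emph{Electron.
Res. Announc. Math. Sci.} 21 (2014), 113--119.

\bibitem{ZR} M.~V.~Zaicev, D.~Repov\v s, Exponential growth of codimensions of identities of
algebras with unity, \emph{Sb. Math.} 206:10 (2015), 1440--1462.

\end{thebibliography}

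\end{document}
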